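# Gauge-Invariant Instanton Contribution to $B\to X_s\gamma$ Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the one-instanton correction to the photon spectrum in $B\to X_s\gamma$ near its endpoint $y=1$, keeping the interaction of the $b$ quark with the instanton. The correction is then gauge invariant and splits into a jet term and a soft term. We obtain the jet term in closed form for any distribution of instanton sizes. For small instantons it is $-1/297$ times the result of Chay and Rey. In general it obeys a sharp bound that involves only the density and the mean size of instantons. The soft term is absent from earlier calculations. Its small-instanton part grows as $(1-y)^{-13}$ up to logarithms, compared with the $(1-y)^{-7}$ found before. It dominates near the endpoint, but belongs to the universal shape function.

## I. Introduction

The inclusive decay $B\to X_s\gamma$ is one of the most precise probes of physics beyond the standard model. For $E_\gamma>1.6$ GeV the measured branching ratio is $(3.49\pm0.19)\times10^{-4}$, and the latest prediction is $(3.54\pm0.14)\times10^{-4}$ [1]. At this precision nonperturbative corrections matter. Near the endpoint the leading ones are collected in a shape function [2], which is convoluted with a jet function [3]. The shape function can be fitted to data [4], but the jet function is taken from perturbation theory.

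Instantons give a calculable correction to this picture. Chay and Rey [5,6] evaluated it in the dilute gas approximation. They found a term proportional to $(1-y)^{-7}$ in the spectrum, where $y=2E_\gamma/m_b$, and a negligible change in the rate. For $B\to X_ue\bar\nu$ they found a singularity at the boundary of phase space. Falk and Kyatkin [7] argued that this might spoil the relation between the two endpoint spectra. These calculations use the singular-gauge propagator of the light quark and leave the $b$ quark free, so they depend on the gauge.

Chibisov, Dikeman, Shifman and Uraltsev [8] introduced the propagation of the heavy quark in the instanton field. They extracted an oscillating term at fixed instanton size from a saddle point, where they set the heavy quark phase to unity. The same approximation is used in Ref. [9]. Wilson lines in an instanton field have been studied for static quarks [10], for a cusp in the weak-field limit [11], and for light-like polygons [12]. We know of no one-instanton calculation of the jet function or of the tail of the shape function.

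In this paper we keep the heavy quark phase exactly. Two ranges of instanton size then contribute. Sizes $\rho\sim1/(m_b\sqrt{1-y})$ correct the jet function. This is the range considered in Ref. [5], and we solve it completely at leading power in $1-y$. Sizes $\rho\sim1/(m_b(1-y))$ correct the shape function, and their small-instanton contribution is larger by six powers of $1/(1-y)$.

Section II writes the forward scattering amplitude in gauge-invariant form. Section III evaluates it in the instanton field; the main results are Eqs. (3.15), (3.18), (3.22) and (3.28). Section IV compares the decay with semileptonic $B$ decay and hadronic $\tau$ decay. Section V gives our conclusions and their limits.

## II. Operator Product Expansion

We keep the dipole operator ${\cal O}_7$ and neglect $m_s$ except in the instanton density. Let $v$ be the velocity of the $b$ quark and $k$ the photon momentum. We define

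$$
Q=m_bv-k,\qquad \omega=m_b(1-y),\qquad M^2=Q^2=m_b\omega .
\tag{2.1}
$$

The spectrum is proportional to the imaginary part of

$$
T=-i\int d^4\delta\,e^{iQ\cdot\delta}\langle B|T\{J^\mu(\delta)J^\dagger_\mu(0)\}|B\rangle,
\qquad J^\mu=m_b\,\bar b_v[\not{k},\gamma^\mu]s_L .
\tag{2.2}
$$

We denote the parton-model amplitude and rate by $T_0$ and $\Gamma_0$. Only the chirality-conserving part $S_\lambda\gamma^\lambda$ of the $s$ quark propagator enters $T$, so the zero mode drops out. For $k^2=0$,

$$
[\not{k},\gamma^\mu]\gamma^\lambda[\not{k},\gamma_\mu]=16\,k^\lambda\not{k},
\tag{2.3}
$$

and we need only the component $k\cdot S$.

As in Ref. [5] we consider the leading operator $\bar b_vb_v$, so the external state can be taken to be a static quark. Its equation of motion is $v\cdot\nabla b_v=0$, with $\nabla=\partial+A$. The solution is a free field multiplied by the Wilson line $U(x,-\infty)$ along $v$. Hence

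$$
T\propto\int d^4\delta\,e^{iQ\cdot\delta}\,k\cdot S_0(\delta)\,[1+\Phi(\delta)],\qquad
1+\Phi=\frac{\langle{\rm tr}\,U(\infty,\delta)\,\Omega\,U(0,-\infty)\rangle}{\langle{\rm tr}\,U(\infty,-\infty)\rangle}.
\tag{2.4}
$$

Here $S_0$ is the free propagator, $\Omega=k\cdot S(\delta,0)/k\cdot S_0(\delta)$, and the brackets denote the average over gauge fields. The denominator normalizes the state. Gauge transformations at the two vertices cancel in $\Phi$. They do not cancel if $U$ is replaced by unity.

From now on $\delta$ is Euclidean and $\tau=\delta_4$. Near the endpoint the Fourier integral is controlled by $\tau\sim1/\omega$ and $\delta^2\sim1/M^2\ll\tau^2$. We will find that in this region

$$
\Phi=\Phi_S(\tau)+\Phi_J(\delta^2).
\tag{2.5}
$$

This is the factorization formula of Ref. [3] to first order in the instanton density. Correspondingly $\Gamma_0^{-1}d\Gamma/d\omega=\delta(\omega)+P_S(\omega)+P_J(\omega)$.

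In the soft term the free propagator confines the separation to the light ray opposite to the photon. The phase along this ray is $e^{i\omega t}$, with $\tau=it$, so

$$
\int d\omega\,e^{-\omega\tau}P_S(\omega)=\Phi_S(\tau).
\tag{2.6}
$$

In the jet term we use $k\cdot S_0\propto k\cdot\delta/\delta^4$ and integrate over angles. For a Euclidean momentum of length $Q_E$,

$$
j(Q_E)\equiv\frac{T_J}{T_0}=2\int_0^\infty\frac{d|\delta|}{|\delta|}\,J_2(Q_E|\delta|)\,\Phi_J,
\qquad
P_J=\frac1\pi\,{\rm Im}\,\frac{j(-iM)}{-\omega-i0}.
\tag{2.7}
$$

The integral is understood as the Fourier transform of a distribution at $Q_E\ne0$.

## III. Instanton Contribution

We represent a vector by the matrix $x=x_\mu\sigma_\mu=x_4+{\bf x}$, where $\sigma_4=1$ and the $\sigma_i$ are $-i$ times the Pauli matrices. We write $\bar x=x_4-{\bf x}$, $r^2=x_ix_i$ and $\hat x={\bf x}/r$, so that $\hat x^2=-1$. Let $x$ and $x'=x+\delta$ be the two vertices, measured from the center of the instanton. Primed quantities refer to $x'$. In the regular gauge

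$$
A_\mu=\frac{\bar x\sigma_\mu-x_\mu}{D},\qquad D=x^2+\rho^2 .
\tag{3.1}
$$

We use two results of Ref. [13]. First, the scalar propagator in this field is $V/(4\pi^2\delta^2)$, where $V=(\rho^2+\bar x'x)/\sqrt{DD'}$. Second, $S_\lambda$ is obtained by acting on it with $\nabla'_\lambda$ for one chirality and with $-\overleftarrow\nabla_\lambda$ for the other. Direct differentiation gives

$$
\nabla'_\lambda V=-\frac{\rho^2\bar\sigma_\lambda\delta}{D'\sqrt{DD'}},\qquad
V\overleftarrow\nabla_\lambda\equiv\partial_\lambda V-VA_\lambda=\frac{\rho^2\bar\delta\sigma_\lambda}{D\sqrt{DD'}} .
\tag{3.2}
$$

The reflection that leaves $v$, $k$ and $\delta$ fixed turns an instanton into an anti-instanton and reverses chirality. Averaging over the two fields therefore amounts to averaging over chiralities, which gives

$$
\Omega=\frac1{\sqrt{DD'}}\left[\rho^2+\bar x'x+\frac{\rho^2\delta^2}{4\,k\cdot\delta}\left(\frac{\bar k\delta}{D'}+\frac{\bar\delta k}{D}\right)\right].
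\tag{3.3}
$$

Since $A_4=-{\bf x}/D$ has a fixed color direction along a static line, the Wilson lines are elementary [10]. With $R=\sqrt{r^2+\rho^2}$, $\kappa=r/R$ and $x_4=-R\cot\theta$,

$$
U(x,-\infty)=e^{\hat x\kappa\theta},\qquad U(\infty,x')=e^{\hat x'\kappa'(\pi-\theta')} .
\tag{3.4}
$$

Let $n(\rho)$ be the size distribution of instantons and anti-instantons together. To first order in $n$, Eq. (2.4) becomes

$$
\Phi=\frac23\int d\rho\,n(\rho)\,{\cal W},\qquad
{\cal W}=\int dz_4\int d^3b\left[w+\cos\frac{\pi b}{\sqrt{b^2+\rho^2}}\right],
\tag{3.5}
$$

$$
w=-\tfrac12\,{\rm tr}\left[e^{\hat x'\kappa'(\pi-\theta')}\,\Omega\,e^{\hat x\kappa\theta}\right].
\tag{3.6}
$$

The factor $2/3$ comes from embedding $SU(2)$ in $SU(3)$. The sign of $w$ comes from the transformation $x/|x|$ to the singular gauge, which equals $\mp1$ at $x_4=\mp\infty$. The cosine comes from the denominator of Eq. (2.4).

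In Eq. (3.5) the center of the instanton is $z=\gamma(z_4)-b$. Here $b$ is a real spatial vector, and $\gamma(z_4)$ is the point at time $z_4$ on the broken line $-\infty\to0\to\delta\to\infty$. This choice allows us to continue to physical velocities,

$$
\delta=\tau(e_4+i\beta e_3),\qquad \delta^2=\tau^2(1-\beta^2),\qquad \tau>0,\quad 0\le\beta\le1 .
\tag{3.7}
$$

The imaginary separation of two points on the line never exceeds their time separation. Thus ${\rm Re}\,(p-z)^2\ge b^2$ for every point $p$ on the line, and no singularity is crossed. Equations (3.5) and (3.6) are exact for a static quark.

At $\delta^2=0$ we have $\Omega=V$, and Eq. (3.2) gives $\delta\cdot\nabla'V=0$. Hence $\Omega$ is the Wilson line along the light-like segment. We define a dimensionless function $F$ by

$$
{\cal W}\big|_{\delta^2=0}=\rho^4F(\tau/\rho).
\tag{3.8}
$$

We now find the dependence on $\delta^2$ by taking $\tau\to\infty$ at fixed $\rho$ and $\delta^2$. A related light-cone approximation for the instanton position was used in Ref. [14]. For $0<z_4<\tau$ put $z_4=u\tau$ and $\bar u=1-u$, so that $x=b-u\delta$ and $x'=b+\bar u\delta$. With $X=x_4+R\hat x$, Eq. (3.4) reads

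$$
U(x,-\infty)=-\frac{\bar X}{\sqrt D}\,e^{-\hat x(1-\kappa)\theta},\qquad
U(\infty,x')=e^{-\hat x'(1-\kappa')(\pi-\theta')}\frac{X'}{\sqrt{D'}} .
$$

Here $r^2\simeq-u^2\tau^2$, so $1-\kappa=O(\rho^2/\tau^2)$, while $\theta$ grows only as $\ln\tau$. The two exponentials therefore tend to unity.

The vector $\xi=X-x\simeq\rho^2{\bf x}/2r^2$ is of order $1/\tau$. It must be kept, because its scalar products with $x$ and $x'$ stay finite:

$$
\xi\cdot x=\xi'\cdot x'=\frac{\rho^2}2,\qquad
\xi\cdot x'=-\frac{\bar u\rho^2}{2u},\qquad
\xi'\cdot x=-\frac{u\rho^2}{2\bar u}.
\tag{3.9}
$$

In the same limit $\xi\cdot\xi'\to0$, $k\cdot X/k\cdot\delta\to-u$ and $k\cdot X'/k\cdot\delta\to\bar u$.

The traces follow from $\frac12{\rm tr}(a\bar bc\bar d)=(a\cdot b)(c\cdot d)-(a\cdot c)(b\cdot d)+(a\cdot d)(b\cdot c)$. We have omitted an $\epsilon$-tensor term, which is odd under the reflection above and integrates to zero. With $Z=\rho^2+u\bar u\delta^2$ and $2x\cdot x'=x^2+x'^2-\delta^2$ we find

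$$
\tfrac12{\rm tr}\,[X'(\rho^2+\bar x'x)\bar X]=DD'-\frac{\rho^2Z}{2u\bar u},
$$

$$
\frac{{\rm tr}\,[X'\bar k\delta\bar X]}{2\,k\cdot\delta}=D'-\frac Zu,\qquad
\frac{{\rm tr}\,[X'\bar\delta k\bar X]}{2\,k\cdot\delta}=D-\frac Z{\bar u}.
$$

The square roots in the propagator combine with those in the Wilson lines, and $w$ becomes rational:

$$
w-1=-\frac1{u\bar u\,DD'}\left[\frac{\rho^4}2+\frac{\rho^2\delta^2Z}4\left(\frac uD+\frac{\bar u}{D'}\right)\right].
\tag{3.10}
$$

Let $\lambda=\beta\tau b_3$. The measure tends to $du\,d\lambda\,d^2b_\perp$, and

$$
D\to\rho^2+b_\perp^2+u^2\delta^2-2iu\lambda,\qquad
D'\to\rho^2+b_\perp^2+\bar u^2\delta^2+2i\bar u\lambda .
$$

The two poles lie on opposite sides of the real $\lambda$ axis, and $\bar uD+uD'=Z+b_\perp^2$. Taking the residue gives

$$
\int d\lambda\,(w-1)=-\frac{\pi\rho^4}{2u\bar u\,(Z+b_\perp^2)}-\frac{\pi\rho^2\delta^2Z}{2(Z+b_\perp^2)^2}.
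\tag{3.11}
$$

After we subtract the value at $\delta^2=0$, the remaining integrals converge at $b_\perp\to\infty$ and at $u\to0,1$. These are the regions where the approximations fail, so at leading power they affect only $F$. The same holds for $z_4<0$, where $\delta^2$ is negligible against $2x\cdot\delta\sim\tau\rho$ in $D'$ and the last term of Eq. (3.3) contributes at order $\delta^2/\tau\rho$. The region $z_4>\tau$ is similar. We obtain

$$
{\cal W}=\rho^4F(\tau/\rho)+h,\qquad
h=\frac{\pi^2\rho^4}2\int_0^1\frac{du}{u\bar u}\left[\ln\left(1+\frac{u\bar u\delta^2}{\rho^2}\right)-\frac{u\bar u\delta^2}{\rho^2}\right].
\tag{3.12}
$$

The condition $\delta^2\ll\tau\rho$ is the condition $m_b\rho\gg1$ for the static approximation. Equation (3.12) also holds at leading power for $\rho\gtrsim\tau$, where both $h$ and the true dependence on $\delta^2$ are negligible. This gives Eq. (2.5).

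We evaluate the jet term first. For $2<{\rm Re}\,s<4$, integrating over $\rho$ and then over $u$ gives

$$
\int_0^\infty d\rho\,\rho^{s-5}h=\frac{\pi^3\,\Gamma^2(s/2)}{2s\,\Gamma(s)\sin(\pi s/2)}\,|\delta|^s .
\tag{3.13}
$$

The transform in Eq. (2.7) replaces $|\delta|^s$ by $(2/Q_E)^s\,\Gamma(1+s/2)/\Gamma(2-s/2)$. The transform $\tilde h$ of $h$ therefore satisfies

$$
\int_0^\infty d\rho\,\rho^{s-5}\tilde h=-\frac{2^{s-1}\pi^2\,\Gamma^4(s/2)}{(s-2)\,\Gamma(s)}\,Q_E^{-s}.
\tag{3.14}
$$

We invert this using $\int_0^\infty dq\,q^{s-1}K_\nu^2(q)=2^{s-3}\Gamma^2(\frac s2)\Gamma(\frac s2+\nu)\Gamma(\frac s2-\nu)/\Gamma(s)$. The result is

$$
\boxed{\;j(Q_E)=\frac{4\pi^2}3\int d\rho\,n(\rho)\,\rho^4\left[K_0^2(\rho Q_E)-K_1^2(\rho Q_E)\right].\;}
\tag{3.15}
$$

It follows that Eq. (3.14) holds for all ${\rm Re}\,s>2$. Continuing to $Q_E=-iM$ gives the spectrum for $y<1$,

$$
\frac1{\Gamma_0}\frac{d\Gamma_J}{dy}=\frac{2\pi^3}{3(1-y)}\int d\rho\,n(\rho)\,\rho^4\left[J_0(\rho M)Y_0(\rho M)+J_1(\rho M)Y_1(\rho M)\right].
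\tag{3.16}
$$

The limit $\rho Q_E\ll1$ provides two independent checks. Consider instantons of one size with total density $\bar n$.

- The leading term is $j\simeq-4\pi^2\bar n\rho^2/(3Q_E^2)$. This is a shift of the squared mass by $2m_s\,\delta m_s$, where $\delta m_s=2\pi^2\bar n\rho^2/(3m_s)$ is the known mass term induced by the zero mode [15].
- The term of order $\rho^4$ contains $\frac{\pi^2}3\bar n\rho^4\ln^2(\rho^2Q_E^2)$. The distant instanton field $2\rho^2\bar\eta^a_{\mu\nu}x_\nu/x^4$ has the two-point function of a free gluon with $C_F\alpha_s/\pi\to2\pi^2\bar n\rho^4/3$. With this replacement the one-loop double logarithm $(C_F\alpha_s/2\pi)\ln^2Q_E^2$ of the jet function [16] gives the same term.

For small instantons and three flavors the density is

$$
n(\rho)=2K\Lambda^{12}\rho^7\left(\ln\frac1{\rho^2\Lambda^2}\right)^{10/9},
\tag{3.17}
$$

with the constant $K\propto\hat m_u\hat m_d\hat m_s/\Lambda^3$ of Ref. [5]. That paper evaluates the logarithm at $\rho=1/Q_E$ and finds $T_{\rm inst}/T_0=N_{\rm inst}Q_E^{-12}[\ln(Q_E^2/\Lambda^2)]^{10/9}$, where $N_{\rm inst}=2^{10}\pi^2\Gamma^2(6)K\Lambda^{12}/35$. We treat the logarithm in the same way and put $s=12$ in Eq. (3.14). Since $\Gamma^2(6)/\Gamma(12)=1/2772$,

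$$
\boxed{\;j(Q_E)=-\frac1{297}\,\frac{N_{\rm inst}}{Q_E^{12}}\left(\ln\frac{Q_E^2}{\Lambda^2}\right)^{10/9}.\;}
\tag{3.18}
$$

The gauge-invariant coefficient has the opposite sign and is about 300 times smaller. The term that produced $N_{\rm inst}$, the second term of Eq. (33) in Ref. [6], contains the $1/x^2$ pole of the singular gauge. It falls as $e^{-\rho Q_E}$, whereas Eq. (3.15) falls as $e^{-2\rho Q_E}$. The steep density magnifies this difference.

The integral leading to Eq. (3.18) peaks near $\rho Q_E=4.5$. For realistic cuts this means $\rho\gtrsim0.35$ fm, where Eq. (3.17) is unreliable. We therefore derive a bound that holds for any $n(\rho)\ge0$.

The rate for $y>y_c$ is the integral of $j/(2\pi iQ_E^2)$ around the circle $|Q_E^2|=M_c^2=m_b^2(1-y_c)$. In the variable $q=\rho Q_E$ this is a half circle, which can be pulled to $+\infty$. Thus

$$
\frac{\Gamma_J(y_c)}{\Gamma_0}=\frac{4\pi^2}3\int d\rho\,n(\rho)\rho^4g(\rho M_c),\qquad
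g(t)=\frac2\pi\,{\rm Im}\int_{-it}^{\infty-it}\frac{dq}q\,[K_0^2(q)-K_1^2(q)].
\tag{3.19}
$$

We have $K_1\mp K_0=e^{-q}\int_0^\infty d\sigma\,e^{-q\sigma}[\sigma/(2+\sigma)]^{\pm1/2}$. Multiplying the two integrals, rescaling $\sigma=a/q$ and symmetrizing gives

$$
K_1^2-K_0^2=\frac{e^{-2q}}{q^2}\int_0^\infty\!\!\int_0^\infty da\,da'\,e^{-a-a'}\,\frac{\zeta+\zeta^{-1}}2,\qquad
\zeta^2=\frac{a\,(2q+a')}{a'(2q+a)} .
\tag{3.20}
$$

For ${\rm Re}\,q\ge0$ and $a\ge a'$ we have $|2q+a'|\le|2q+a|$ and $|1+2q/a'|\ge|1+2q/a|$. Hence $1\le|\zeta|^2\le a/a'$, and $|\zeta+\zeta^{-1}|\le\sqrt{a/a'}+\sqrt{a'/a}$. The double integral is therefore bounded by $\Gamma(\frac32)\Gamma(\frac12)=\pi/2$, which is also its limit as $q\to\infty$. Since $|q|\ge t$ on the path in Eq. (3.19),

$$
|g(t)|\le\frac1{2t^3},\qquad g(t)=\frac{\cos2t+o(1)}{2t^3}\quad(t\to\infty).
\tag{3.21}
$$

In terms of the total density $\bar n$ and the mean size $\bar\rho$,

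$$
\boxed{\;\left|\frac{\Gamma_J(y_c)}{\Gamma_0}\right|\le\frac{2\pi^2}3\,\frac{\bar n\bar\rho}{m_b^3(1-y_c)^{3/2}}.\;}
\tag{3.22}
$$

The second part of Eq. (3.21) shows that the constant cannot be improved. We take the instanton liquid values $\bar n=1\ {\rm fm}^{-4}$ and $\bar\rho=1/3$ fm [17], with $m_b=4.6$ GeV. The bound is then $1.0\times10^{-3}$ for $E_\gamma>1.6$ GeV and $2.4\times10^{-3}$ for $E_\gamma>1.9$ GeV. It does not rely on any suppression by the light quark masses.

We now turn to the soft term,

$$
\Phi_S(\tau)=\frac23\int d\rho\,n(\rho)\,\rho^4F(\tau/\rho).
\tag{3.23}
$$

We need the behavior of $F$ at small and large argument, and set $\rho=1$ to find it. Let $\ell=e_4+ie_3$. For complex $t$ with $|t|<1$ we may take $x$ real and $x'=x+t\ell$, because ${\rm Re}\,D\ge1-|t|^2$ along the whole line. Thus $F(t)=\sum_jc_jt^j$ is analytic near $t=0$. The subtraction in Eq. (3.5) gives $c_0=0$, and rotational symmetry gives $c_1=0$.

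To find $c_2$, put $Y=U(x,-\infty)$ and $\bar Y=-U(\infty,x)$. Both are annihilated by $\nabla_4$. One integration by parts and an average over directions give

$$
F''(0)=\int d^4x\,\tfrac12{\rm tr}\,[((\ell\cdot\nabla)^2\bar Y)\,Y]
=\frac13\int d^4x\,\tfrac12{\rm tr}\,[\nabla_i\bar Y\,\nabla_iY].
$$

Each $\nabla_i$ inserts the field strength $[\nabla_4,\nabla_i]=2\sigma_i/D^2$ into its line. Let the insertions be at times $s_1>x_4>s_2$, with angles $\theta_1$ and $\theta_2$. Using $\sigma_ie^{\hat x\alpha}\sigma_i=-e^{\hat x\alpha}-2e^{-\hat x\alpha}$ we get

$$
F''(0)=\frac43\int d^3x\int_{s_1>s_2}\frac{ds_1ds_2\,(s_1-s_2)}{(s_1^2+R^2)^2(s_2^2+R^2)^2}\,[\cos\pi\kappa+2\cos\kappa\psi],
$$

where $\psi=\pi-2(\theta_1-\theta_2)$. The weight is $R^{-5}\sin\theta_1\sin\theta_2\sin(\theta_1-\theta_2)\,d\theta_1d\theta_2$, and $d^3x/R^5=4\pi\kappa^2d\kappa$. Integrating at fixed $|\psi|$ gives

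$$
F''(0)=\frac{2\pi}3\int_0^1d\kappa\,\kappa^2\int_0^\pi d\psi\,p(\psi)\,[\cos\pi\kappa+2\cos\kappa\psi],\qquad
p=\psi\sin\psi+2+2\cos\psi .
$$

The first term in the integral is $3\pi\cdot(-2/\pi^2)$. In the second, $\int_0^1d\kappa\,\kappa^2\cos\kappa\psi=-(\sin\psi/\psi)''$ and $p''=-\psi\sin\psi$. Two integrations by parts turn it into $2\int_0^\pi d\psi\,\sin^2\psi=\pi$. Therefore

$$
F''(0)=\frac{2\pi^2}3-4 .
\tag{3.24}
$$

By Eq. (2.6), instantons add $\frac23F''(0)\int d\rho\,n\rho^2$ to the variance of $\omega$. This is about $0.007\ {\rm GeV}^2$ for the values above, and it is not suppressed by $1/m_b$.

At large $t$,

$$
F(t)=Ct-\pi^2\ln^2t+O(\ln t),\qquad C=\int d^3b\left(1+\cos\frac{\pi b}{\sqrt{1+b^2}}\right).
\tag{3.25}
$$

The linear term comes from the subtraction in Eq. (3.5) for $0<z_4<\tau$. It reproduces the known self-energy of a static quark [10]. The double logarithm is the integral of Eq. (3.11) at $\delta^2=0$ over its range of validity, $b_\perp\lesssim t\min(u,\bar u)$. It agrees with the one-loop term $-(C_F\alpha_s/\pi)\ln^2\tau$ of the shape function [3,16] under the replacement of $\alpha_s$ used above.

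The double logarithm means that instantons with $\rho\omega\ll1$ contribute $(4\pi^2/3\omega)\,n\rho^4\ln(1/\rho\omega)\,d\rho$ to $P_S$. Integrating Eq. (3.17) up to $\rho\sim1/\omega$ suggests a tail $\omega^{-13}$. We now show that larger instantons cannot cancel it.

Suppose Eq. (3.17) holds for $\rho<\rho_c$, and that $\int d\rho\,n\rho^2$ is finite. Sizes above $\rho_c$ give terms in Eq. (3.23) that are analytic at $\tau=0$. Such terms are matrix elements of local operators and produce no power tail. For the rest, define

$$
G(t)=F(t)-\sum_{j\le11}c_jt^j-c_{12}t^{12}\,\Theta(1-t),\qquad
\mu_j=\int_0^\infty\frac{dt}{t^{13}}\,G(t)\ln^jt ,
\tag{3.26}
$$

where $\Theta$ is the step function. The $\mu_j$ converge, since $G=O(t^{13})$ at small $t$ and $G=O(t^{11})$ at large $t$.

The terms with $j\le11$ again contribute analytically to $\Phi_S$, and the term with $c_{12}$ is elementary. In the integral over $G$ we put $\rho=\tau/t$. The logarithm in the density becomes $L+2\ln t$, with $L=\ln(1/\tau^2\Lambda^2)$. The nonanalytic part of $\Phi_S$ therefore has the asymptotic expansion

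$$
\Phi_S\big|_{\rm nonanalytic}\sim\frac{4K}3(\Lambda\tau)^{12}\left[\frac9{38}\,c_{12}L^{19/9}+\sum_{j\ge0}\binom{10/9}{j}2^j\mu_jL^{10/9-j}\right].
\tag{3.27}
$$

At least one coefficient in this series is nonzero. To see this, note that $t^{-12}G(t)$ decays exponentially in $|\ln t|$, so its Fourier transform in $\ln t$ is analytic in a strip. If all the $\mu_j$ vanished, this transform would vanish, and so would $G$. If $c_{12}$ vanished as well, $F$ would be a polynomial. But $F$ grows only linearly by Eq. (3.25), while $F''(0)\ne0$ by Eq. (3.24), which is a contradiction.

By Eq. (2.6), a term $\tau^{12}L^\nu$ corresponds to a smeared tail $2\nu\,(12!)\,\omega^{-13}[\ln(\omega^2/\Lambda^2)]^{\nu-1}$. None of the exponents $\nu$ in Eq. (3.27) is zero. For $\Lambda\ll\omega\ll m_b$ we conclude that

$$
\boxed{\;\frac1{\Gamma_0}\frac{d\Gamma_S}{dy}\simeq\frac{4K}3\,F^{(12)}(0)\left(\frac\Lambda{m_b}\right)^{12}\frac1{(1-y)^{13}}\left[\ln\frac{m_b^2(1-y)^2}{\Lambda^2}\right]^{10/9}.\;}
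\tag{3.28}
$$

The pure number $F^{(12)}(0)$ is fixed by Eqs. (3.5), (3.6) and (3.8). We have not evaluated it. Should it vanish, the first nonzero $\mu_j$ takes its place and the exponent of the logarithm drops by an integer. In either case the power is $(1-y)^{-13}$.

## IV. Discussion on Kinematics

The two powers of $1-y$ have a simple origin. A small instanton contributes as $(\Lambda\rho)^{12}$, so the largest size that the process resolves is the most important one. The invariant distance between the vertices is $1/M$, which gives $(\Lambda/M)^{12}$ in the rate. But in the rest frame of the $B$ meson the color charge is displaced by the much larger distance $1/\omega$. An instanton of that size sees the kinks in the path of the charge and gives $(\Lambda/\omega)^{12}$. The ratio of the two is $(M/\omega)^{12}=(1-y)^{-6}$.

This limits the analogy with hadronic $\tau$ decay drawn in Ref. [5]. In $\tau$ decay no colored particle enters from outside. There are no Wilson lines, and the hadronic mass is the only scale [18]. The analogy holds for the jet term, but the soft term has no counterpart there.

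In $B\to X_ue\bar\nu$ the same jet and shape functions appear at leading power. Let $y_e=2E_e/m_b$, and let $\eta\,m_b/2$ be the energy of the light quark jet. For $y_e\to1$ the tree-level factorization formula [19] is

$$
\frac1{\Gamma_0^{\rm sl}}\frac{d\Gamma^{\rm sl}}{dy_e}=\int_0^1d\eta\;12\eta(1-\eta)\int^{m_b(1-y_e)}d\omega\,[\delta(\omega)+P_S+P_J],
\tag{4.1}
$$

where now $M^2=\eta\,m_b\omega$ in $P_J$. The function $P_S$ does not depend on $\eta$ and is the same as in the radiative decay. Thus the most singular instanton term preserves the relation between the two spectra.

The jet term does distinguish the two decays. If we insert the power law (3.18), it behaves as $\eta^{-6}$ and the integral over $\eta$ diverges. This is the boundary singularity of Refs. [6,7]. It arises from extending Eq. (3.17) to arbitrarily large $\rho$; Ref. [8] had already argued that the enhancement is only apparent. The bound (3.22) grows only as $\eta^{-3/2}$, and $\int_0^1d\eta\,12\eta^{-1/2}(1-\eta)=16$. Dividing by the parton-model value 2 gives

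$$
\left|\frac{d\Gamma^{\rm sl}_J/dy_e}{d\Gamma_0^{\rm sl}/dy_e}\right|\le\frac{16\pi^2}3\,\frac{\bar n\bar\rho}{m_b^3(1-y_e)^{3/2}} .
\tag{4.2}
$$

With the same parameters this is $2.4\%$ at $y_e=0.85$. No cut on the lepton invariant mass is needed to make the one-instanton term finite.

## V. Conclusion

We have obtained the one-instanton correction to $B\to X_s\gamma$ near the endpoint in a gauge-invariant form. The correction to the jet function is given for any size distribution by Eq. (3.15). It replaces the coefficient $N_{\rm inst}$ of Ref. [5] by $-N_{\rm inst}/297$, and it obeys the sharp bound (3.22). The leading small-instanton term is a different one. It comes from the Wilson lines and grows as $(1-y)^{-13}$.

The earlier conclusion that instantons are negligible therefore needs a qualification. Their leading effect is part of the shape function and is included when that function is fitted to data. The remaining leading-power term is at most about $0.1\%$ of the rate at the usual cut for standard vacuum parameters, well below the present theoretical error of $4\%$.

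Our results hold at leading power in $1-y$ and to lowest order in $\alpha_s$. At $E_\gamma=1.6$ GeV we have $1-y\approx0.3$, so the numbers quoted there are indicative. The bounds apply to the one-instanton jet term only. They do not cover subleading shape functions or spectator effects. Nor do they cover the exchange of zero modes between instantons and anti-instantons, which can be comparable when chiral symmetry is spontaneously broken. Finally, we have determined the power of the soft tail, but its coefficient remains in the form of an integral.
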